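\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand\h{\mathcal H}
\newcommand\A{\mathcal A}
\newcommand\oo{\mathcal O}
\newcommand\bpe{\mathcal B_p(\mathcal H)}
\newcommand\upe{U_p(\mathcal H)}
\newcommand\uu{\mathfrak u_p}
\newcommand\g{\mathfrak g}
\newcommand\s{\mathfrak s}
\newcommand\LL{\mathfrak L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Closed subgroups and homogeneous spaces of the $p$-Schatten unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $1<p\le\infty$ and let $\upe$ be the group of unitaries which differ from the identity by an operator of the $p$-Schatten class (a compact operator if $p=\infty$). We describe the local and the global structure of an arbitrary closed subgroup $G\subset\upe$. Locally, Cartan's closed subgroup theorem holds up to an abelian factor: there are a closed Lie algebra $\s$ and a closed additive group $\Lambda$ of operators, which commute with each other and with $\s$, such that
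$$
e^z\in G\quad\hbox{ if and only if }\quad z\in\s\oplus\Lambda
$$
for every skew-hermitian $z$ of operator norm less than $\pi/6$. Globally, $\h$ splits into a part where $G$ contains a product of full orthogonal, unitary or symplectic groups, up to components, and a part where $G$ permutes finite dimensional subspaces. It follows that $\upe$ has exactly four families of maximal closed subgroups, that all its closed subgroups are amenable, and that a finite set generates a dense subgroup if and only if it is irreducible and commutes with no antiunitary operator. We also show that a primitive group of unitaries which contains one nontrivial element of $\upe$ has an infinite dimensional classical group in its closure.
\end{abstract}

\section{Introduction}

Let $\h$ be a separable, infinite dimensional complex Hilbert space, and fix $1<p\le\infty$. We write $\bpe$ for the Schatten ideal and $\|\ \|_p$ for its norm. For $p=\infty$ this is the ideal of compact operators, with the operator norm $\|\ \|$. The unitary group $U(\h)$ contains the Banach-Lie group
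$$
\upe=U(\h)\cap(1+\bpe),
$$
which carries the bi-invariant distance $\|u-v\|_p$. Its Lie algebra $\uu$ consists of the skew-hermitian elements of $\bpe$. Given an antiunitary operator $J$ with $J^2=1$ (resp. $J^2=-1$), the elements of $\upe$ which commute with $J$ form the group $O_p(\h)$ (resp. $Sp_p(\h)$). The groups $\upe$ and $Sp_p(\h)$ are connected, and the identity component $SO_p(\h)$ of $O_p(\h)$ has index two \cite{harpe}. These four groups will be called {\it classical}.

Andruchow, Larotonda and Recht \cite{alr} developed the Finsler geometry of the homogeneous spaces
$$
\oo=\upe/G,
$$
assuming that the isotropy group $G$ is a locally exponential submanifold. Their method, like the recent one in \cite[Section 5]{lar26}, requires that the logarithms of the elements of $G$ near $1$ lie in the Lie algebra of $G$. When this happens we say that $G$ is a {\it Lie subgroup}. In finite dimensions every closed subgroup has this property, by Cartan's theorem, but this is false in $\upe$. Two questions are therefore basic to the theory: in which ways can the hypothesis fail, and which are the homogeneous spaces of $\upe$? We address both, assuming only that $G$ is closed.

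Let $\Gamma$ be a group of unitaries and $K$ a closed invariant subspace. A {\it system of blocks} for $\Gamma$ in $K$ is an orthogonal decomposition of $K$ into nonzero closed subspaces which are permuted by $\Gamma$. The group $\Gamma$ is {\it primitive} if its only system of blocks in $\h$ is $\{\h\}$; it is then irreducible. Our main results are the following.
\begin{enumerate}
\item
Let $G\subset\upe$ be a closed subgroup. In the ball $\|z\|<\pi/6$, the set of logarithms of elements of $G$ coincides with $\s\oplus\Lambda$. Here $\s$ is a closed Lie algebra and $\Lambda$ is a closed additive group of operators which commute with each other and with $\s$ (Theorem \ref{local}). In particular, if $G$ has no nontrivial abelian normal subgroup, then it is a Lie subgroup.
\item
There is a $G$-invariant splitting $\h=\h_c\oplus\h_c^\perp$. On $\h_c$ the group $G$ is, up to components, a product of infinite dimensional classical groups acting with finite multiplicities. In $\h_c^\perp$ it has a system of finite dimensional blocks (Theorem \ref{global}).
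\item
If $\Gamma\subset U(\h)$ is primitive and $\Gamma\cap\upe\ne\{1\}$, then the closure of $\Gamma\cap\upe$ is a classical group acting with finite multiplicity (Theorem \ref{primitive}).
\end{enumerate}
We derive several consequences.
\begin{enumerate}
\item
Every homogeneous space $\oo$ other than a point maps equivariantly onto the orbit of a subspace, of a real or quaternionic structure (up to a phase), or of an unordered decomposition of $\h$ into subspaces of equal finite dimension. The corresponding isotropy groups are exactly the maximal closed subgroups of $\upe$ (Theorem \ref{maximal}).
\item
A finite subset of $\upe$ generates a dense subgroup if and only if it is irreducible and commutes with no antiunitary operator (Corollary \ref{dense}). The analogous statement for $U(n)$ is far from true.
\item
Every closed subgroup of $\upe$ is amenable (Theorem \ref{amenable}), and in a finitely generated discrete subgroup the center has finite index (Corollary \ref{discrete}).
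\end{enumerate}
The factor $\Lambda$ cannot be described further, since every closed subgroup of $\ell^p$ occurs (Remark \ref{wild}). The restriction $p>1$ is needed, as the kernel of the determinant in $U_1(\h)$ shows.

The familiar criteria for a closed subgroup of a Banach-Lie group to be a Lie subgroup assume more structure, such as being algebraic \cite{hk} or locally compact; see \cite{gn,neeb}. The closest classification results that we know are algebraic. They concern simple and irreducible Lie algebras of finite rank operators \cite{baranov,bs}, and periodic simple groups of finite rank perturbations of the identity \cite{hall88,hall06}. A closed subgroup of $\upe$ is not known in advance to contain a one-parameter group or a finite rank perturbation of the identity, and a large part of our work consists in producing them. We use neither those classifications nor that of the finite simple groups. Theorem \ref{primitive} is a unitary analogue of the Jordan-Wielandt theorem on primitive permutation groups with an element of finite support \cite[Section 3.3]{dm}, and Theorem \ref{maximal} is an analogue of Dynkin's theorem \cite{dynkin}. Amenability of $\upe$ itself is well known (cf. \cite{gm}), but for groups which are not locally compact it need not pass to closed subgroups. Discrete subgroups of other operator unitary groups are studied in \cite{at}.

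Several of our tools have classical sources. The iteration of commutators, and the constant $\pi/6$, come from the proofs of Jordan's theorem by Bieberbach and Frobenius (see \cite[\S 36]{cr} and \cite{bw}). Flows are obtained by rescaling elements which tend to the identity in the solution of Hilbert's fifth problem, and also in holomorphic dynamics \cite{lr,nakai}. The weak closure of a group is used as a semigroup in \cite{dlg}, and semigroups of partial isometries are studied in \cite{pr}.

The paper is organized as follows. In Section 2 we attach to $G$ a Lie algebra and a real $C^*$-algebra. In Section 3 we show that a certain loss of compactness forces $G$ to contain a classical group. Section 4 contains the local structure theorem. Section 5 deals with discrete groups, and Section 6 with the global structure. In Section 7 we treat primitive groups and homogeneous spaces. Section 8 states a question about the radius $\pi/6$.

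\section{Algebras associated with a closed subgroup}

From now on $G$ denotes a closed subgroup of $\upe$, and $\h^G$ is its space of fixed vectors. We write
$$
[a,b]=ab-ba,\qquad (u,v)=uvu^*v^*,
$$
and $a_n\approx b_n$ means that $\|a_n-b_n\|_p\to0$. The words weak and strong refer to the operator topologies.

A unitary $u$ is {\it finitary} if $u-1$ has finite rank. It is {\it small} if $u=e^z$ with $z^*=-z$ and $\|z\|<\pi/6$. In that case $\|u-1\|<1$, and $z=\log u$ is given by the usual power series in $u-1$. Every unitary with $\|u-1\|\le1/2$ is small.

\begin{rem}\label{weak}
Let $a\in\bpe$, let $b$ be compact and let $y_n$ be a bounded sequence of operators. Approximating $a$ and $b$ by finite rank operators, one obtains the following facts, which will be used constantly.
\begin{enumerate}
\item If $y_n\to y$ weakly, then $ay_nb\approx ayb$ and $by_na\approx bya$.
\item If $y_n\to y$ strongly, then $y_na\approx ya$ and $ay_n^*\approx ay^*$.
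\end{enumerate}
Recall also that the weak closure of a group of unitaries is compact and metrizable. It is closed under adjoints, and under products, because multiplication is separately continuous.
\end{rem}

By the product and commutator formulas, the generators of the one-parameter groups contained in a closed subgroup of a Banach-Lie group form a closed real Lie algebra (see \cite{gn,neeb}). Put
$$
\g=\{x\in\uu: e^{tx}\in G\hbox{ for all }t\in\mathbb R\},\qquad \s=\overline{[\g,\g]},
$$
where the bar denotes the closed real span in the $p$-norm.

\begin{rem}\label{algebra}
Let $\A$ be the {\it real} linear span of $\{g-1:g\in G\}$, closed in the operator norm. It is a real $C^*$-algebra of compact operators. It contains $\g$ and the logarithms of the small elements of $G$.

Such an algebra is the $c_0$-sum of its minimal closed ideals $\A_i$. The subspaces $\h_i=\overline{\A_i\h}$ are $G$-invariant, and
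$$
\h=\h^G\oplus\bigoplus_i\h_i .
$$
If $e_i$ is the projection onto $\h_i$, then $\A_i=e_i\A$. Each summand has one of the following forms, with $m\ge1$ and $m'\ge0$ finite.
\begin{enumerate}
\item $\h_i=K\otimes\mathbb C^m$, and $\A_i$ consists of the operators $a\otimes1$, with $a$ compact and commuting with a fixed antiunitary $J$ of $K$ such that $J^2=\pm1$.
\item $\h_i=(K\otimes\mathbb C^m)\oplus(\bar K\otimes\mathbb C^{m'})$, and $\A_i$ consists of the operators $(a\otimes1)\oplus(\bar a\otimes1)$, with $a$ compact.
\end{enumerate}
To see this, apply the structure theory of $C^*$-algebras of compact operators \cite[Section 1.4]{arveson} to the complexification of $\A$, which acts on $\h\oplus\bar\h$. The conjugation which fixes $\A$ permutes the elementary summands. On a summand which it preserves, it is implemented by an antiunitary of square $\pm1$, and this gives the first form. A pair of summands which it exchanges gives the second form.

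Thus $\A_i$ is isomorphic to the algebra of all compact operators on a real, complex or quaternionic Hilbert space. Its finite rank elements are dense in $\A_i\cap\bpe$, and they belong to every nonzero two-sided ideal of $\A_i$, closed or not.

Let $P$ be the projection onto the sum of $\h^G$ and the finite dimensional $\h_i$. Then $(1-P)\h$ contains no nonzero finite dimensional $G$-invariant subspace. Hence a compact operator which commutes with $G$ and vanishes on $P\h$ is zero.
\end{rem}

The next two lemmas are forms of the mean ergodic theorem and of the splitting theorem in \cite{dlg}. We include the short proofs.

\begin{lem}\label{ergodic}
Let $L$ be a group of unitaries. There is a bounded linear map $E_L:\bpe\to\bpe$ such that, for every $x$, the operator $E_Lx$ commutes with $L$ and lies in the closed convex hull of $\{gxg^*:g\in L\}$ in $\bpe$. Moreover $E_L(gxg^*)=E_Lx$ for $g\in L$. In particular $\|E_Lx\|_p\le\|x\|_p$ and $\|E_Lx\|\le\|x\|$.
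\end{lem}
\begin{proof}
In $\mathcal B_2(\h)$, let $E_L$ be the orthogonal projection onto the operators which commute with $L$. It is constant on the closed convex hull of the orbit of $x$. The point of least norm of this hull commutes with $L$, so it equals $E_Lx$.

If $x$ has finite rank, take convex combinations $x_n$ of its conjugates with $\|x_n-E_Lx\|_2\to0$. We have $\|x_n-E_Lx\|_1\le2\|x\|_1$. Since $p>1$ and $\|a\|_p\le\|a\|_1^{1/p}\|a\|^{1-1/p}$, it follows that $x_n\approx E_Lx$. Thus $E_L$ is a contraction for the $p$-norm on finite rank operators, and its continuous extension has the stated properties.
\end{proof}

\begin{lem}\label{mixing}
There is a sequence $h_n\in G$ which converges weakly to $P$.
\end{lem}
\begin{proof}
Take a positive trace class operator $k$ with kernel $P\h$. By Remark \ref{algebra}, $E_Gk=0$. Hence the nonnegative numbers $\Tr(kgkg^*)=\|k^{1/2}gk^{1/2}\|_2^2$, $g\in G$, have infimum zero. So there is $s$ in the weak closure of $G$ with $k^{1/2}sk^{1/2}=0$. Since $s$ commutes with $P$, we get $s(1-P)=0$. On the other hand $s$ is unitary on $\h^G$ and on each finite dimensional $\h_i$. Therefore $P=s^*s$, which lies in the weak closure of $G$.
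\end{proof}

\begin{lem}\label{finiterank}
If $\mathfrak h\subset\uu$ is a closed real Lie algebra, then the finite rank elements of $\overline{[\mathfrak h,\mathfrak h]}$ are dense in it.
\end{lem}
\begin{proof}
Let $w=[x,y]$ with $x,y\in\mathfrak h$. Choose a real Schwartz function $\varphi$ such that $\int\varphi(t)e^{it\tau}dt=1$ for $\tau$ near $0$. For $T>0$ put
$$
w_T=\int\varphi(t)\,e^{Ttx}we^{-Ttx}\,dt=-\frac1T\int\varphi'(t)\,e^{Ttx}ye^{-Ttx}\,dt .
$$
The first expression shows that $w_T\in\overline{[\mathfrak h,\mathfrak h]}$, and the second that $\|w_T\|_p\to0$ as $T\to\infty$. For fixed $T$, let $q$ be the spectral projection of $x$ for a sufficiently small neighbourhood of $0$. Computing in a basis of eigenvectors of $x$, we get $qw_Tq=qwq$. As $1-q$ has finite rank, so does $w-w_T$.
\end{proof}

\section{Classical factors of $G$}

If $g_n\to1$ in $G$, the directions of the operators $\log g_n$ need not accumulate in norm. This is why the usual proof of Cartan's theorem breaks down. We shall work with the sequences themselves.

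\begin{rem}\label{sequences}
Let $\LL$ be the set of bounded sequences $(x_n)$ in $\uu$ such that
$$
\dist_p(e^{tx_n},G)\to0\quad\hbox{ for every }t\in\mathbb R .
$$
The sequences $(u_n)$ in $\upe$ with $\sup_n\|u_n-1\|_p<\infty$ form a Banach-Lie group. By bi-invariance of the distance, those with $\dist_p(u_n,G)\to0$ form a closed subgroup, whose Lie algebra is $\LL$. Thus $\LL$ is a real Lie algebra under the termwise operations. From the inequality $\|e^x-e^y\|_p\le\|x-y\|_p$, valid for $x,y\in\uu$, we obtain the following properties.
\begin{enumerate}
\item $\LL$ is stable under passing to subsequences, adding null sequences of $\uu$, and conjugating by arbitrary sequences of elements of $G$.
\item $\LL$ contains the bounded sequences of $\g$. If a sequence in $\LL$ converges in $\uu$, its limit lies in $\g$.
\item If $g_n\in G$ are small, $g_n\ne1$ and $g_n\to1$, then $x_n=\log g_n/\|g_n-1\|_p$ defines an element of $\LL$. Indeed, $e^{tx_n}$ is within $\|\log g_n\|_p$ of an integer power of $g_n$.
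\end{enumerate}
\end{rem}

We call an index $i$ {\it classical} if $\dim\h_i=\infty$ and $\A_i\cap\uu\subset\g$. This means that $G$ contains a whole group $SO_p(K)$, $Sp_p(K)$ or $U_p(K)$, which acts on $\h_i$ as in Remark \ref{algebra} and trivially on $\h_i^\perp$. Let $\h_c$ be the sum of the spaces $\h_i$ with $i$ classical, and let $e_c$ be the projection onto it.

The following result is the key to both structure theorems.

\begin{teo}\label{escape}
Let $(x_n)\in\LL$ with $x_n\in\A$, and suppose that $x_n$ converges weakly. If the convergence is not strong on $\h_i$, then $i$ is classical.
\end{teo}
\begin{proof}
Let $x$ be the weak limit and $y_n=x_n-x$. These operators are skew-hermitian, and they commute with $P$ and with every $e_j$. The hypothesis implies that $\dim\h_i=\infty$, so that $e_iP=0$.

The vectors $(g^*-1)\eta$, with $g\in G$ and $\eta\in\h_i$, span a dense subspace of $\h_i$. Hence there is $g\in G$ such that, putting
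$$
k=(1-P)(g-1),
$$
the norms $\|y_nk^*e_i\|$ do not tend to zero. Pass to a subsequence for which they are bounded below and $y_n^2$ converges weakly. Then
$$
(y_nk^*)^*(y_nk^*)=-ky_n^2k^*\approx r
$$
for a positive $r\in\bpe$ with $Pr=0$ and $e_ir\neq0$. Also $r\in\A$. Indeed, $k\in\A$, and $xk^*$ is the limit of $x_nk^*\in\A$ in the weak topology of the Banach space of compact operators. Thus $xk^*\in\A$ and $y_nk^*\in\A$.

Put $a=gxg^*-x=[g-1,x]g^*\in\uu$; it commutes with $P$. We have $(g-1)y_n(g^*-1)\approx0$. Moreover $Py_n\to0$ strongly, because $y_n$ vanishes on $\h^G$ and preserves each finite dimensional $\h_j$. Therefore
$$
gx_ng^*-x_n\approx z_n:=a+ky_n+y_nk^*,
$$
and $(z_n)\in\LL$. We shall obtain elements of $\g$ from this sequence by taking two brackets.

\medskip

\noindent{\it First bracket.} Let $h_n\to P$ be as in Lemma \ref{mixing}. For each fixed $m$, the operators $ky_n(h_m-1)$ and $(h_m-1)y_nk^*$ tend to zero in the $p$-norm. Replacing $(y_n)$ by a subsequence, and keeping $(h_n)$, we may assume that
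$$
ky_nh_n\approx ky_n,\qquad h_ny_nk^*\approx y_nk^* .
$$
Using these relations, Remark \ref{weak} and $Pk=0$, we find
\begin{align*}
(a+y_nk^*)\,h_n\,(a+ky_n)&\approx aPa=Pa^2,\\
ky_n\,h_n\,(a+ky_n)&\approx ky_na+(ky_nk)y_n\approx0,\\
(a+y_nk^*)\,h_n\,y_nk^*&\approx ay_nk^*+y_n(k^*y_nk^*)\approx0,\\
ky_n\,h_n\,y_nk^*&\approx ky_n^2k^*\approx-r .
\end{align*}
Adding them gives $z_nh_nz_n\approx Pa^2-r$. Since $h_nP\to P$ strongly, $Pa^2h_n^*\approx Pa^2$. Hence
$$
z_n\,(h_nz_nh_n^*)\approx Pa^2-rh_n^* .
$$
For skew-hermitian $z,z'$ one has $[z,z']=zz'-(zz')^*$. As $Pa^2$ is hermitian,
$$
[z_n,h_nz_nh_n^*]\approx w_n:=h_nr-rh_n^* ,
$$
and so $(w_n)\in\LL$.

\medskip

\noindent{\it Second bracket.} Since $Pr=0$, we have $bh_nr\approx0$ and $rh_n^*b\approx0$ for every compact $b$. In particular
\begin{equation}\label{far}
fh_nr\approx h_nr\quad\hbox{ and }\quad rh_n^*f\approx rh_n^*\qquad\hbox{ for every }f\in G .
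\end{equation}
Fix $f\in G$. Then
$$
w_n\,(fw_nf^*)\approx(h_nr-rh_n^*)(h_nrf^*-frh_n^*)\approx-r^2f^*-h_nrfrh_n^*,
$$
and therefore
$$
[w_n,fw_nf^*]\approx c+h_nr(f^*-f)rh_n^*,\qquad\hbox{ where }c=fr^2-r^2f^* .
$$
Conjugate this element of $\LL$ by any fixed $f'\in G$, and subtract the original. By (\ref{far}), the resulting sequence converges to $f'cf'^*-c$, which thus belongs to $\g$. Lemma \ref{ergodic} gives $E_Gc-c\in\g$. But $E_Gc$ is compact, commutes with $G$ and vanishes on $P\h$, so it is zero. Hence $c\in\g$.

\medskip

Now take $f=f_2^*f_1$ and conjugate $c$ by $f_2$. We obtain
$$
f_1r^2f_2^*-f_2r^2f_1^*\in\g\qquad\hbox{ for all }f_1,f_2\in G .
$$
This expression is real bilinear in $(f_1,f_2)$, and it is continuous from the operator norm to the $p$-norm. So it also belongs to $\g$ for all $f_1,f_2\in\A_i$. The products $f_1r^2f_2^*$ with $f_1,f_2\in\A_i$ span a two-sided ideal of $\A_i$, which is nonzero because $0\ne e_ir\in\A_i$. It follows that $b-b^*\in\g$ for every finite rank $b\in\A_i$. By density, $\A_i\cap\uu\subset\g$.
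\end{proof}

\begin{coro}\label{compactness}
If $(x_n)\in\LL$ and $x_n\in\A$, then $(1-e_c)x_n$ has a strongly convergent subsequence.
\end{coro}
\begin{proof}
Take a weakly convergent subsequence. It vanishes on $\h^G$, and by the theorem it converges strongly on each $\h_i$ with $i$ not classical.
\end{proof}

\section{Local structure of $G$: the closed subgroup theorem}

Let $u=e^z$ be small and $\theta=\|z\|$. Then $\|u-\cos\theta\|\le\sin\theta$, and hence
\begin{equation}\label{contraction}
\|[u,b]\|_p\le2\sin\theta\,\|b\|_p\quad\hbox{ for }b\in\bpe,\qquad\hbox{ with }2\sin\theta<1 .
\end{equation}
The same holds for the operator norm. The first two assertions of the next lemma follow Frobenius' argument. The third says that the convergence is not faster than exponential.

\begin{lem}\label{frobenius}
Let $u,v\in\upe$ be small, with $uv\ne vu$. Put $v_0=v$ and $v_{n+1}=(u,v_n)$. Then $v_n\to1$ in $\upe$, all the $v_n$ are small and different from $1$, and
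$$
\limsup_n\frac{\|v_{n+1}-1\|_p}{\|v_n-1\|_p}>0 .
$$
\end{lem}
\begin{proof}
We have $\|v_{n+1}-1\|_p=\|[u,v_n-1]\|_p$, and likewise for the operator norm. By (\ref{contraction}), $v_n\to1$ and each $v_n$ is small.

There is an eigenvalue $\lambda\ne1$ of $u$ whose eigenprojection $e$ does not commute with $v$. The rank of $e$ is finite, and $\lambda$ lies at a distance $\gamma>0$ from the rest of the spectrum of $u$. We claim that no $v_n$ commutes with $e$. Suppose that $v_{n+1}$ does. Then so does $v_nuv_n^*=v_{n+1}^*u$, and $e\h$ has a basis of eigenvectors of $v_nuv_n^*$. If $\xi$ is one of them, then $v_n^*\xi$ is an eigenvector of $u$. It is not orthogonal to $\xi$, because $\|v_n-1\|<1$, so it lies in $e\h$. Thus $v_n$ commutes with $e$, and the claim follows by induction.

Consequently the operators $b_n=(1-e)v_ne$ are nonzero. Multiplying the identity $v_{n+1}v_n=uv_nu^*$ by $1-e$ on the left and by $e$ on the right, we get
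$$
b_{n+1}\,ev_ne=(\bar\lambda u-1)b_n-(1-e)(v_{n+1}-1)b_n .
$$
Hence $\|b_{n+1}\|\ge(\gamma-\|v_{n+1}-1\|)\,\|b_n\|$. It follows that
$$
\|v_n-1\|_p\ge\|b_n\|\ge C(\gamma/2)^n
$$
for some $C>0$, and the upper limit in the statement is at least $\gamma/2$.
\end{proof}

\begin{prop}\label{central}
If $\g$ commutes with $G$, then any two small elements of $G$ commute.
\end{prop}
\begin{proof}
Suppose that $u,v\in G$ are small and do not commute. With $v_n$ as above, put $x_n=\log v_n/\|v_n-1\|_p$. Then $(x_n)\in\LL$, $x_n\in\A$ and $x_n\approx(v_n-1)/\|v_n-1\|_p$. Therefore
$$
\|ux_nu^*-x_n\|_p=\frac{\|v_{n+1}-1\|_p}{\|v_n-1\|_p}+o(1),
$$
and we may pass to a subsequence on which these norms are bounded below.

Since $\g$ is abelian, no index is classical. By Corollary \ref{compactness} we may also assume that $x_n\to x$ strongly. These operators are skew-hermitian, so Remark \ref{weak} gives
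$$
ux_nu^*-x_n=[u-1,x_n]u^*\approx w:=uxu^*-x .
$$
Thus $w$ is a nonzero element of $\g$. By hypothesis it commutes with $u$, whence $u^mxu^{-m}=x+mw$ for all $m\ge1$. This is absurd, because the left hand side is bounded.
\end{proof}

\begin{teo}\label{local}
Let $G$ be a closed subgroup of $\upe$, $1<p\le\infty$, with Lie algebra $\g$, and let $\s=\overline{[\g,\g]}$. There is a closed additive subgroup $\Lambda\subset\uu$ with the following properties.
\begin{enumerate}
\item The elements of $\Lambda$ commute with each other and with $\g$, and $e^\Lambda\subset G$. Every unitary which normalizes $G$ normalizes $\Lambda$.
\item If $x\in\s$ and $y\in\Lambda$, then $\|y\|_p\le\|x+y\|_p$. In particular the sum $\s\oplus\Lambda$ is direct and closed.
\item If $z\in\uu$ and $\|z\|<\pi/6$, then $e^z\in G$ if and only if $z\in\s\oplus\Lambda$.
\end{enumerate}
\end{teo}
\begin{proof}
Let $C$ be the closed group of the elements of $G$ which commute with $\g$. Its Lie algebra is contained in $\g$, so it commutes with $C$. By Proposition \ref{central}, applied to $C$, the logarithms of the small elements of $C$ commute with each other. Let $\Lambda$ be the closed additive group that they generate. The first assertion is then clear.

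Let $L$ be the group generated by $e^{\g}$, and $E=E_L$. Then $Ey=y$ for $y\in\Lambda$. Differentiating $E(e^{tx}x'e^{-tx})=Ex'$, for $x,x'\in\g$, shows that $E$ vanishes on $\s$. This proves the second assertion.

If $z=x+y$ with $x\in\s$ and $y\in\Lambda$, then $e^z=e^xe^y\in G$. Conversely, suppose that $e^z\in G$ and $\|z\|<\pi/6$. By (\ref{contraction}), $\|\Ad e^{tz}-1\|<1$ on $\uu$ for $0\le t\le1$. Hence $\ad z$ is the sum of the logarithmic series in $\Ad e^z-1$. Since $\Ad e^z$ preserves $\g$, we get $[z,\g]\subset\g$.

It follows that conjugation by $L$ preserves the closed affine space $z+\g$. Thus, if $y=Ez$, then $x=z-y$ belongs to $\g$. In the same way $L$ preserves $x+\s$, so that $0=Ex\in x+\s$, that is, $x\in\s$. Finally, $y$ commutes with $\g$ and $\|y\|\le\|z\|$. Therefore $e^y=e^ze^{-x}$ is a small element of $C$, and $y\in\Lambda$.
\end{proof}

\begin{coro}\label{cartan}
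A closed subgroup $G$ is a Lie subgroup if and only if $\Lambda\cap\g$ is open in $\Lambda$. If $G$ has no nontrivial abelian normal subgroup, then $\log g\in\g$ for every small $g\in G$.
\end{coro}
\begin{proof}
The first statement follows from parts 2 and 3 of the theorem. In the second case the abelian normal subgroup $e^\Lambda$ is trivial. Since $\Lambda$ is topologically generated by elements of operator norm less than $\pi/6$, it is zero.
\end{proof}

Thus, in the absence of abelian normal subgroups, the local geodesic convexity of $G$ used in \cite[Section 4]{alr} is automatic, and its radius is universal: if $g,h\in G$ and $\|g-h\|\le1/2$, then the geodesic $ge^{t\log(g^*h)}$ lies in $G$.

\begin{rem}\label{wild}
Let $X$ be the real space $\ell^p$, or $c_0$ if $p=\infty$. For $x\in X$, let $j(x)$ be the diagonal operator with entries $i2^{-k}x_l$, where $k,l\ge0$. Then $j$ is a multiple of an isometry of $X$ into $\uu$. If $|x_l|\ge\pi/6$, then $2^{-k}|x_l|\in[\pi/6,\pi/3)$ for some $k$. So $e^{j(x)}$ is small only when $\|j(x)\|<\pi/6$. It follows that $x\mapsto e^{j(x)}$ is an isomorphism of topological groups from $X$ onto a closed subgroup of $\upe$.

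For any closed subgroup $X_0\subset X$, the group $G=e^{j(X_0)}$ then satisfies Theorem \ref{local} with $\s=0$ and $\Lambda=j(X_0)$. For $p=2$ this includes Hofmann's example, the integer valued functions in $L^2[0,1]$, which is arcwise connected and has no nontrivial one-parameter subgroup (see \cite{neeb}).
\end{rem}

\section{Discrete subgroups}

We now prepare the study of the part of $\h$ on which the small elements of $G$ act trivially. We say that a group has {\it property} (P) if for any two of its elements $u,v$ there is $m\ge1$ such that $u^mv=vu^m$.

\begin{rem}\label{recurrence}
Let $u,v\in\upe$. Since $u$ has an orthonormal basis of eigenvectors, Dirichlet's approximation theorem gives integers $m_j\ge1$ such that $u^{m_j}\to1$ strongly. By Remark \ref{weak}, $u^{m_j}(v-1)u^{-m_j}\approx v-1$, that is,
$$
\|(u^{m_j},v)-1\|_p\to0 .
$$
In particular, discrete subgroups of $\upe$ have property (P).
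\end{rem}

We shall use Schur's theorem that a finitely generated periodic subgroup of $GL_n(\mathbb C)$ is finite \cite[\S 36]{cr}.

\begin{lem}\label{powers}
Let $N\subset\upe$ be a group with property (P), not necessarily closed.
\begin{enumerate}
\item The commutators of elements of $N$ are finitary.
\item In every finitely generated subgroup of $N$ the center has finite index.
\item Any two small elements of $N$ commute.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M\subset N$ be generated by $g_1,\dots,g_k$, and let $Z$ be its center. By (P), every element of $M$ has a positive power in $Z$. Choose $m$ such that all the $g_j^m$ lie in $Z$, and let $g_j'$ be the $m$-th root of $g_j^m$ with arguments in $(-\pi/m,\pi/m]$. The unitaries $g_j'$ commute with $M$ and with each other. The operators $g_j-g_j'$ are normal, and they have finite rank because $g_j-1$ is compact.

Let $V$ be the sum of their ranges. It is finite dimensional and invariant under each $g_j'$ and each $g_j-g_j'$, hence under $M$. On $V^\perp$ we have $g_j=g_j'$, so $M$ is abelian there. This proves the first assertion. It also shows that $M/Z$ acts faithfully, by conjugation, on the linear span of $M|_V$. By Schur's theorem $M/Z$ is finite.

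In particular $M$ has only finitely many commutators. By Lemma \ref{frobenius}, it cannot contain two small elements which do not commute.
\end{proof}

\begin{coro}\label{discrete}
In a finitely generated discrete subgroup of $\upe$, the center has finite index.
\end{coro}

\begin{rem}\label{clifford}
Let $N\subset U_p(K)$ be a group normalized by a group $\Gamma\subset U(K)$. Suppose that $N$ fixes no nonzero vector, and that the finite dimensional $N$-invariant subspaces span a dense subspace of $K$. Then the isotypic components of $N$ form a system of blocks for $\Gamma$, as in Clifford's theorem. These blocks are finite dimensional: the operators $g-1$, $g\in N$, are compact, so a nontrivial irreducible representation of $N$ has finite multiplicity.
\end{rem}

\begin{teo}\label{nodiscrete}
Let $\Gamma\subset U(\h)$ be primitive, and let $N\subset\upe$ be a group with property (P) which is normalized by $\Gamma$. Then $N=\{1\}$.
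\end{teo}
\begin{proof}
Replacing $\Gamma$ by $\Gamma N$, we may assume that $N\subset\Gamma$. A nontrivial subgroup $M\subset N$ which is normal in $\Gamma$ fixes no nonzero vector, since $\Gamma$ is irreducible. The closed span of its finite dimensional invariant subspaces is $\Gamma$-invariant, and by Remark \ref{clifford} it is not $\h$. Hence
\begin{equation}\label{nofinite}
\hbox{such a group $M$ has no nonzero finite dimensional invariant subspace.}
\end{equation}
In particular $M$ is not abelian. By Lemma \ref{powers}, the small elements of $N$ generate an abelian normal subgroup of $\Gamma$, which must be trivial. Therefore
\begin{equation}\label{separated}
\|g-g'\|>1/2\qquad\hbox{ for distinct }g,g'\in N .
\end{equation}

Suppose that $N\ne\{1\}$. Then $N$ is not abelian, so it contains a finitary element $f\ne1$. Let $e$ be the projection onto the range of $f-1$, and $d$ its rank. For $h\in\Gamma$, the group generated by $f$ and $hfh^*$ acts trivially on the orthogonal complement of a subspace of dimension at most $2d$. By (\ref{separated}) and the compactness of $U(2d)$, its order is bounded in terms of $d$. There are finitely many groups of bounded order, and each has finitely many unitary representations of dimension at most $2d$, up to equivalence. Hence $\Tr(e\,heh^*)=\|ehe\|_2^2$ takes finitely many values on $\Gamma$. Let $\Sigma$ be the weak closure of $\Gamma$. By continuity,
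\begin{equation}\label{values}
\{\|ese\|_2:s\in\Sigma\}\hbox{ is a finite set.}
\end{equation}

We claim that $t=s^*s$ is a projection for every $s\in\Sigma$. The powers $t^n$ belong to $\Sigma$, and $et^ne$ is a decreasing sequence of positive matrices. If $0\le a\le b$ and $\|a\|_2=\|b\|_2$, then $a=b$. So by (\ref{values}) this sequence is eventually constant. Thus $et^n(1-t)e=0$ for some $n$, which implies $t(1-t)e=0$. Applying this to $sh$ in place of $s$ gives $t(1-t)he=0$ for all $h\in\Gamma$. By irreducibility $t=t^2$, as claimed.

If $t_1,t_2\in\Sigma$ are projections, then $t_1t_2t_1=(t_2t_1)^*(t_2t_1)$ is a projection. Hence $t_1t_2(1-t_1)t_2t_1=0$, and $t_1$ commutes with $t_2$. So the projections of $\Sigma$ generate an abelian $*$-algebra $\mathcal D$, normalized by $\Gamma$.

This algebra has a nonzero finite dimensional invariant subspace. Indeed, if $f$ commutes with $\mathcal D$, take $e\h$. Otherwise $\mathcal D$ contains a nonzero compact hermitian operator $ftf^*-t$, and we take the eigenspace of one of its nonzero eigenvalues. Thus $\mathcal D$ has a joint eigenvector. Its joint eigenspaces are permuted by $\Gamma$, so by primitivity $\mathcal D=\mathbb C1$. We conclude that every nonzero element of $\Sigma$ is an isometry.

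Let $X$ be the set of conjugates $g=hfh^*$, $h\in\Gamma$, such that the range of $g-1$ is not orthogonal to $e\h$, that is, $ehe\ne0$. We claim that $X$ is finite. Given a sequence $h_nfh_n^*$ in $X$, we may assume that $h_n\to s$ weakly. By (\ref{values}), $ese\ne0$. So $s$ is an isometry and $h_n\to s$ strongly. Then $h_n(f-1)h_n^*$ converges in norm, and by (\ref{separated}) it is eventually constant. This proves the claim.

Let $V$ be the sum of the ranges of the operators $g-1$, $g\in X$. It is finite dimensional, contains $e\h$, and is invariant under the elements of $X$. A conjugate of $f$ which is not in $X$ fixes $e\h$ pointwise. Hence it permutes $X$ by conjugation, and it also preserves $V$. Thus $V$ is invariant under the normal subgroup of $\Gamma$ generated by $f$, which contradicts (\ref{nofinite}).
\end{proof}

\section{Global structure of $G$}

We return to an arbitrary closed subgroup $G$. Put
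$$
U_c=\{u\in\upe:u-1\in e_c\A\}.
$$
This is the product, restricted by the condition $u-1\in\bpe$, of one group $O_p(K)$, $Sp_p(K)$ or $U_p(K)$ for each classical index. The map $g\mapsto1+e_c(g-1)$ is a continuous homomorphism from $G$ to $U_c$. Let $S$ be the group generated by the exponentials of $e_c\A\cap\uu$. It is connected and contains the small elements of $U_c$, so it is the identity component of $U_c$, and it is open in $U_c$. Since $\g$ is closed, $e_c\A\cap\uu\subset\g$, and therefore $S\subset G$.

\begin{lem}\label{three}
Let $\Gamma$ be the normalizer of $G$ in $U(\h)$. There is a decomposition $\h=\h_c\oplus\h_b\oplus\h_d$ into $\Gamma$-invariant subspaces, such that $\Gamma$ has a system of finite dimensional blocks in $\h_b$, and $G|_{\h_d}$ has property (P).
\end{lem}
\begin{proof}
The group $\Gamma$ normalizes $\A$ and $\g$, so it preserves $\h_c$. Since $e_c\g\subset\g$, the set $\mathfrak h=(1-e_c)\g$ equals $\{x\in\g:e_cx=0\}$, which is a closed Lie subalgebra of $\g$. Let $W$ be the orthogonal complement, in $\h_c^\perp$, of the finite dimensional $\mathfrak h$-invariant subspaces of $\h_c^\perp$. It is $\mathfrak h$-invariant. Let us show that $W=0$.

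Let $x\in\mathfrak h$ have finite rank. By Corollary \ref{compactness}, every bounded sequence in $\mathfrak h$ has a strongly convergent subsequence. By Remark \ref{weak}, $\ad x:\mathfrak h\to\mathfrak h$ is then a compact operator. As $x$ has finite spectrum, $\ad x$ is annihilated by a real polynomial with simple roots. Hence
$$
\mathfrak h=\mathfrak c\oplus\mathfrak m,\qquad\mathfrak c=\ker\ad x,\quad\mathfrak m=[x,\mathfrak h],
$$
where $\mathfrak m$ is closed and $\ad x$ is invertible on $\mathfrak m$. By compactness, $\dim\mathfrak m<\infty$.

The elements of $\mathfrak m$ have finite rank, so the sum $V$ of their ranges is finite dimensional. It is invariant under $\mathfrak m$, and also under $\mathfrak c$ because $[\mathfrak c,\mathfrak m]\subset\mathfrak m$. Thus $V\perp W$, and $\mathfrak mW\subset V\cap W=0$. This says that $x$ commutes with $\mathfrak h$ on $W$. So $xW$ is a finite dimensional invariant subspace of $W$, and therefore $xW=0$.

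By Lemma \ref{finiterank}, $[\mathfrak h,\mathfrak h]$ vanishes on $W$. A commuting family of compact normal operators on a nonzero space has a joint eigenvector. Hence $W=0$.

Let $N\subset G$ be the group generated by $e^{\g}$ and $e^\Lambda$. By Theorem \ref{local}, it is normalized by $\Gamma$ and contains all the small elements of $G$. Since $W=0$, the space $\h_c^\perp$ is the sum of the subspace on which $\g$ vanishes and of finite dimensional isotypic components for the group generated by $e^{\g}$. All these are invariant under $\Lambda$, and the first one is spanned by joint eigenvectors of $\Lambda$. So $\h_c^\perp$ is spanned by finite dimensional $N$-invariant subspaces.

Let $\h_d$ be the space of $N$-fixed vectors in $\h_c^\perp$, and $\h_b=\h_c^\perp\ominus\h_d$. Remark \ref{clifford} provides the blocks in $\h_b$. If $u,v\in G$, then by Remark \ref{recurrence} some commutator $(u^m,v)$ with $m\ge1$ is small, and so it acts trivially on $\h_d$.
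\end{proof}

\begin{teo}\label{global}
Let $G$ be a closed subgroup of $\upe$, $1<p\le\infty$.
\begin{enumerate}
\item $G$ contains the identity component $S$ of $U_c$, and $G|_{\h_c}\subset U_c|_{\h_c}$.
\item $G$ has a system of finite dimensional blocks in $\h_c^\perp$. Each element of $G$ moves only finitely many blocks.
\item If $G$ is connected, or has a dense finitely generated subgroup, then the blocks can be chosen invariant.
\item If $G$ is connected, then $G=S\times G_b$, where $G_b$ acts trivially on $\h_c$ and is block diagonal on $\h_c^\perp$.
\end{enumerate}
\end{teo}
\begin{proof}
The first assertion was noted above. For the second, by Lemma \ref{three} it suffices to consider $\h_d$. By Remark \ref{algebra}, this space is an orthogonal sum of irreducible $G$-invariant subspaces. Let $K$ be one of them, of infinite dimension. By Theorem \ref{nodiscrete}, with $\Gamma=N=G|_K$, there is a system of at least two blocks in $K$. By irreducibility they are permuted transitively.

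If $g$ moves a block, then $\|(g-1)\xi\|=\sqrt2\,\|\xi\|$ for every $\xi$ in it. Since $g-1$ is compact, the blocks are finite dimensional, and $g$ moves finitely many of them. The last remark applies to any system of blocks, so the second assertion is proved.

The same equality shows that the stabilizer of a block is open, and hence closed, in $G$. So a connected group moves no block. If $G$ is topologically generated by a finite set, we merge into one the finitely many blocks moved by the generators. This proves the third assertion. Finally, if $G$ is connected, the homomorphism $G\to U_c$ takes values in $S\subset G$, and the last assertion follows.
\end{proof}

In particular, a connected closed subgroup with no nonzero finite dimensional invariant subspace is exactly a restricted product of classical groups.

We close this section with a result which also controls the block part. A topological group is {\it amenable} if each of its continuous affine actions on a nonempty compact convex subset of a locally convex space has a fixed point.

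\begin{teo}\label{amenable}
Let $G$ be a closed subgroup of $\upe$, and let $G_f$ be the closure of its normal subgroup of finitary elements. Then $G_f$ is the closure of an increasing union of compact Lie groups, and $G/G_f$ is abelian. In particular $G$ is amenable.
\end{teo}
\begin{proof}
Finitely many finitary unitaries generate a subgroup of $U(V)$, for some finite dimensional $V$. Since $\upe$ is separable, this gives the first assertion.

Let us show that $(u,v)\in G_f$ for $u,v\in G$. Suppose first that $u$ and $v$ are small. By Theorem \ref{local}, $(u,v)=(e^x,e^{x'})$ with $x,x'\in\s$, and $e^{\s}\subset G_f$ by Lemma \ref{finiterank}.

In the general case we may assume that $u,v$ generate a dense subgroup of $G$. Note that $S\subset G_f$, because the finite rank elements are dense in $e_c\A\cap\uu$. The finitary elements are also dense in $U_c$, as one sees by replacing the eigenvalues close to $1$ by $1$. Since $S$ is open in $U_c$, we can multiply $u,v$ by elements of $S$ to obtain $u',v'\in G$ which are finitary on $\h_c$. It suffices to show that $(u',v')\in G_f$.

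By Theorem \ref{global}, $\h$ is an orthogonal sum of finite dimensional subspaces invariant under $u'$ and $v'$. So there is a finite dimensional invariant subspace $V$ such that $u'$ and $v'$ are small on $V^\perp$. Let $G'\subset U(V)\times U_p(V^\perp)$ be the closed group that they generate, and let $\rho$ be the restriction to $V^\perp$. Since $U(V)$ is compact, $\rho(G')$ is closed. By the first case, $\rho((u',v'))$ is a limit of finitary elements $\rho(f_n)$, with $f_n\in G'$. The $f_n$ are finitary, and a subsequence converges to some $f\in G_f$. Then $f^*(u',v')$ is trivial on $V^\perp$, hence finitary, and $(u',v')\in G_f$.

Finally, let $G$ act as in the definition of amenability. Compact groups have fixed points, so by compactness the convex set of fixed points of $G_f$ is nonempty. The abelian group $G/G_f$ has a fixed point in it, by the Markov-Kakutani theorem.
\end{proof}

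\section{Primitive groups and the spaces $\oo$}

In the next statement the group $\Gamma$ need not be closed, nor contained in $\upe$.

\begin{teo}\label{primitive}
Let $1<p\le\infty$, and let $\Gamma\subset U(\h)$ be a primitive group which contains an element $u\ne1$ with $u-1\in\bpe$. Then $\h=K\otimes\mathbb C^m$ for some finite $m$, and the closure of $\Gamma\cap\upe$ in $\upe$ is $C\otimes1$, where $C$ is one of the groups $U_p(K)$, $O_p(K)$, $SO_p(K)$, $Sp_p(K)$.
\end{teo}
\begin{proof}
Let $G$ be this closure. It is nontrivial and normalized by $\Gamma$. By irreducibility, $\h$ equals one of the three summands of Lemma \ref{three}. It is not $\h_b$ by primitivity, and it is not $\h_d$ by Theorem \ref{nodiscrete}. Hence $\h=\h_c$ and $S\subset G\subset U_c$.

The isotypic components of $G$ form a system of blocks for $\Gamma$, so there is only one. Thus there is a single index $i$, and $m'=0$ if $\A_i$ has the second form of Remark \ref{algebra}. So $U_c$ is $U_p(K)\otimes1$, $Sp_p(K)\otimes1$ or $O_p(K)\otimes1$. The index of $S$ in $U_c$ is one in the first two cases and two in the third.
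\end{proof}

\begin{teo}\label{maximal}
Let $1<p\le\infty$. An irreducible closed subgroup of $\upe$ either is classical or has a system of finite dimensional blocks in $\h$. Every proper closed subgroup of $\upe$ is contained in a maximal one, and the maximal proper closed subgroups are the following.
\begin{enumerate}
\item The groups $U_p(V)\times U_p(V^\perp)$, where $V\ne0,\h$ is a closed subspace.
\item The groups $O_p(\h)$.
\item The groups $Sp_p(\h)$.
\item The groups of all $u\in\upe$ which permute the summands of an orthogonal decomposition $\h=\bigoplus_jV_j$, where the $V_j$ have the same finite dimension.
\end{enumerate}
\end{teo}
\begin{proof}
Let $G$ be closed. If it is reducible, it lies in a group of type 1. If it is irreducible, then $\h_c=0$ or $\h_c=\h$. In the first case Theorem \ref{global} gives finite dimensional blocks. They are permuted transitively, so $G$ lies in a group of type 4. In the second case there is a single index, with multiplicity one, and $S\subset G\subset U_c$ shows that $G$ is classical.

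The groups in the list are closed and proper. It remains to check that none of them is properly contained in another.

The groups of types 2, 3 and 4 are irreducible, and the only nontrivial invariant subspaces of a group of type 1 are $V$ and $V^\perp$. This excludes proper inclusions into a group of type 1.

The groups of types 1 and 4 contain unitaries with spectrum $\{1,i\}$, which commute with no antiunitary. If an irreducible group commutes with two antiunitaries, these are proportional by Schur's lemma. This excludes proper inclusions into a group of type 2 or 3.

A connected subgroup of a group of type 4 preserves every block, so it has no infinite dimensional irreducible subspace. The identity components of the groups of types 1, 2 and 3 do have one. Finally, suppose that the group of $(V_j)$ is contained in the group of $(V_k')$. Each $V'_k$ is invariant under the connected groups $U(V_j)$, so it is a finite sum of spaces $V_j$. If it contained two of them, a unitary exchanging one of these with a third one outside $V'_k$, and fixing the rest, would not permute the spaces $V_k'$. So the two decompositions coincide.
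\end{proof}

\begin{rem}
Each maximal group $M$ is a Lie subgroup. Its Lie algebra is complemented in $\uu$, since it is the range of a block diagonal compression or of the map $x\mapsto\frac12(x+JxJ^{-1})$. Hence $\upe/M$ is a smooth manifold, which carries the quotient Finsler metric of \cite{alr}. Every homogeneous space $\oo=\upe/G$ with $G$ closed and proper, smooth or not, has a continuous equivariant map onto one of these manifolds.
\end{rem}

\begin{coro}\label{dense}
Let $\Gamma\subset\upe$ be a subgroup which is finitely generated or connected. Then $\Gamma$ is dense in $\upe$ if and only if it is irreducible and commutes with no antiunitary operator.
\end{coro}
\begin{proof}
The conditions are clearly necessary. If they hold, let $G$ be the closure of $\Gamma$. By part 3 of Theorem \ref{global} and irreducibility, $\h_c=\h$, so $G$ is classical. Since it commutes with no antiunitary, $G=\upe$.
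\end{proof}

\section{Open problem: the optimal radius}

We do not know the largest radius $\varrho$ which can replace $\pi/6$ in Theorem \ref{local}. There is little room for improvement. The binary icosahedral group, regarded as a finite subgroup of $SU(2)\subset\upe$, has $\s=0$ and contains noncommuting elements with eigenvalues $e^{\pm i\pi/5}$. Therefore
$$
\frac\pi6\le\varrho\le\frac\pi5 .
$$
The estimate (\ref{contraction}) ceases to be a contraction at $\pi/6$, so a proof that $\varrho=\pi/5$ would need a further argument.

\end{document}
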